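\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sigma_{\rm ess}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
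\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asm}{Assumption}
\renewcommand{\theasm}{\Alph{asm}}
\numberwithin{equation}{section}

\begin{document}

\title[Essential spectrum for unbounded damping]{The essential spectrum of the wave equation with unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generator of the wave equation with a locally integrable damping that diverges at infinity. We extend its spectral equivalence with the associated quadratic operator function to the whole complex plane, identify its essential spectrum with that of a self-adjoint diffusion operator, and show that its non-real eigenvalues have no finite accumulation point. The essential spectrum need not be a half-line, and its possible shapes depend on the dimension $d$. For $d\le2$, every closed subset of $(-\infty,0]$ containing $0$ occurs. For $d\ge3$, if the damping has no strong local singularities, the ratio of the endpoints of a gap is at most $(d+2)/(d-2)$, and this constant is attained.
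\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spectrum of the damped wave equation
\begin{equation}\label{DWE}
u_{tt}+2a(x)u_t=(\Delta-q(x))u,\qquad t>0,\quad x\in\Omega,
\end{equation}
with Dirichlet conditions on a non-empty open set $\Omega\subset\Rd$. Throughout, $0\le a,q\in L^1_\loc(\Omega)$. Written as a system for $(u,u_t)$, the equation is governed by
\[
G=\begin{pmatrix}0&I\\ \Delta-q&-2a\end{pmatrix},
\qquad\text{and we put}\qquad T(\la)=-\Delta+q+2\la a+\la^2 .
\]

For dampings that diverge at infinity, the spectral theory of $G$ was begun by Freitas, Siegl and Tretter \cite{FST}. Under a regularity condition on $a$, they proved that $G$ generates a contraction semigroup and that $G$ and $T$ are spectrally equivalent in $\C\setminus(-\infty,0]$. They deduced that the non-real spectrum consists of eigenvalues whose finite accumulation points, if any, lie in $(-\infty,0]$. They also showed that $(-\infty,0]\subset\se(G)$ if $q=o(a)$ and $a$ is close to a slowly varying function of one variable in a tube or a cone. Gerhat \cite{Ge} removed the regularity condition from the generation theorem and from the equivalence, again for $\la\notin(-\infty,0]$. Pseudospectra were studied in \cite{AS}. Recently Arnal, Gerhat, Royer and Siegl \cite{AGRS} obtained sharp decay rates and proved that $0\in\se(G)$ unless $1+a$ is form bounded by $-\Delta+q$. The known spectral results are collected in \cite[Thm.~2.3]{AGRS}; on the open negative half-axis they give only sufficient conditions for membership of $\se(G)$.

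Our aim is to describe the spectrum on this half-axis. The equivalence of $G$ and $T$ turns out to hold for all $\la\in\C$ with no further hypothesis, cf.~Theorem~\ref{thm:equiv}. If $a$ diverges at infinity, it yields
\begin{equation}\label{intro.ess}
\se(G)=-\tfrac12\,\se(L),\qquad L=(1+a)^{-1}(-\Delta+q),
\end{equation}
where $L$ is self-adjoint in $L^2(\Omega,(1+a)\dd x)$, cf.~Theorem~\ref{thm:ess}. Moreover, each bounded set contains only finitely many non-real eigenvalues, and their counting function obeys a bound of sharp order, cf.~Theorem~\ref{thm:nonreal}.

The examples in \cite{FST} suggest that $\se(G)=(-\infty,0]$ whenever $\Omega=\Rd$, $q=0$ and $a$ diverges. This is true under a weak local condition, cf.~Proposition~\ref{prop:full}, but in general it fails in every dimension, even for smooth $a$. Our main results determine how badly it can fail. For $d\le2$, any closed set $\Sigma$ with $0\in\Sigma\subset(-\infty,0]$ is the essential spectrum for some smooth damping, cf.~Theorem~\ref{thm:any}. For $d\ge3$ there is a universal restriction, cf.~Theorem~\ref{thm:gap}:
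\begin{equation}\label{intro.gap}
\la\in\se(G),\ \ \la<0\quad\Longrightarrow\quad
\se(G)\cap[c_d\la,\la)\neq\emptyset,\qquad c_d:=\frac{d+2}{d-2}.
\end{equation}
It holds for all $\Omega$ and $q$ and for all divergent dampings without strong local singularities, in particular for all divergent dampings admitted in \cite{FST}. The constant $c_d$ is optimal, cf.~Proposition~\ref{prop:sharp}. What we leave open is listed in Remark~\ref{rem:open}.

Several of the ideas have precedents. For dampings that are form bounded by $-\Delta+q$, a formula of the type \eqref{intro.ess} is due to Jacob and Trunk \cite{JT}. The indefinite inner product in Section~\ref{sec:nonreal} goes back to Krein and Langer \cite{KL}; for related eigenvalue inequalities for matrix pencils see \cite{Fr}. The number $c_d$ is the ratio of the two lowest eigenvalues of the conformal Laplacian on $S^d$. It arises from the trial functions of Hersch \cite{He} in estimates of the second eigenvalue by the first, cf.~\cite{EI}, and Eddaoudi \cite{Ed} has extended this method to certain pairs of higher eigenvalues of conformal metrics. In our problem, trial functions have to be orthogonal to an infinite-dimensional spectral subspace. We therefore replace Hersch's coordinate functions by Clifford multiplication, and his centre of mass by a Chern form which we localize with the help of a commutator identity, cf.~\cite{HS}. This use of topology is in the spirit of Vafa and Witten \cite{VW} and of the Clifford spectrum \cite{Lo}. The examples rest on decoupling into cells, as in \cite{HSS} and in the theory of high-contrast media \cite{HP}.

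Section~\ref{sec:equiv} contains the spectral equivalence and \eqref{intro.ess}, Section~\ref{sec:nonreal} treats the non-real eigenvalues, Section~\ref{sec:gap} proves \eqref{intro.gap}, and Section~\ref{sec:ex} gives the examples.

\subsection{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and extend functions by zero outside $\Omega$. We put $m:=1+a$; a subscript $m$ refers to $L^2(\Omega,m\,\dd x)$. The open ball with centre $x$ and radius $R$ is $B(x,R)$, and $B_R:=B(0,R)$. The Schatten classes are $\cS_s$, with norms $\|\cdot\|_s$. The essential spectrum $\se(A)$ is the set of $\la$ for which $A-\la$ is not Fredholm. The deficiency of an operator is the codimension of the closure of its range.

\section{Spectral equivalence in the whole plane}\label{sec:equiv}

Let $h[u]:=\|\nabla u\|^2+\|q^{1/2}u\|^2$. Let $\cW$ and $\cV$ be the completions of $C_0^\infty(\Omega)$ with respect to $h[u]$ and $h[u]+\|u\|_m^2$, respectively. Then $\cV=W_0^{1,2}(\Omega)\cap\Dom(q^{1/2})\cap\Dom(a^{1/2})$ is densely embedded in both $\cW$ and $L^2(\Omega)$. Hence the anti-dual $\cV^*$ contains $\cW^*$ and $L^2(\Omega)$. Let $H:\cW\to\cW^*$ be the Riesz isomorphism. In $\cH:=\cW\times L^2(\Omega)$ define
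\begin{equation}\label{G.def}
G(u,v):=(v,-Hu-2av),\quad \Dom(G):=\{(u,v)\in\cW\times\cV: Hu+2av\in L^2(\Omega)\}.
\end{equation}
This operator generates a contraction semigroup, and it is the operator of \cite{FST} under the assumptions made there \cite[Thm.~4.2, Rem.~4.3]{Ge}. For every $\la\in\C$ we regard
\[
T(\la):=H+2\la a+\la^2:\ \cV\to\cV^*
\]
as a bounded operator.

\begin{theorem}\label{thm:equiv}
For every $\la\in\C$, the operators $G-\la$ and $T(\la)$ have the same nullity and the same deficiency, and one has closed range if and only if the other has. In particular,
\[
\la\in\sigma(G)\iff T(\la)\text{ is not bijective},\qquad
\la\in\se(G)\iff T(\la)\text{ is not Fredholm}.
\]
\end{theorem}

The adjoint $T(\overline\la)$ of $T(\la)$ is also its complex conjugate, so nullity and deficiency are equal. Hence $\se(G)$ is the set $\sigma_{\rm e2}(G)$ used in \cite{FST}.

\begin{proof}
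Put $\cK:=\cW\times\cV$ and $\cK':=\cW\times\cV^*$, with embeddings $\iota:\cK\to\cH$ and $\iota':\cH\to\cK'$. The formula in \eqref{G.def} defines a bounded operator $\widehat G:\cK\to\cK'$. Call two operators equivalent if they differ by isomorphisms on the left and right.

Let $\la\ne0$. The equation $(\widehat G-\la)(u,v)=(f,g)$ means
\[
v-\la u=f,\qquad T(\la)v=Hf-\la g .
\]
The maps $(u,v)\mapsto(v-\la u,v)$ and $(f,g)\mapsto(f,Hf-\la g)$ are automorphisms of $\cK$ and $\cK'$. Thus $\widehat G-\la$ is equivalent to $I\oplus T(\la)$. As $T(1)$ is coercive, $\widehat G-1$ is bijective and $(G-1)^{-1}=\iota(\widehat G-1)^{-1}\iota'$. With $X:=(\la-1)\iota(\widehat G-1)^{-1}$ we have
\[
(\widehat G-\la)(\widehat G-1)^{-1}=I-\iota'X,\qquad (G-\la)(G-1)^{-1}=I-X\iota' .
\]
These are the two Schur complements of $\left(\begin{smallmatrix}I&X\\ \iota'&I\end{smallmatrix}\right)$. So $I\oplus(I-\iota'X)$ and $(I-X\iota')\oplus I$ are equivalent, and the claim follows.

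Let $\la=0$. Both $G$ and $T(0)$ are injective. Both have dense range, since $T(0)$ is symmetric and $\Ker G^*=\Ker G$ for the generator of a contraction semigroup in a Hilbert space. It remains to see that each is surjective exactly when $\cV=\cW$. If $\cV=\cW$, the two norms are equivalent and both operators are clearly bijective. If $G$ is surjective, its first row gives $\cW\subset\cV$. If $T(0)$ is bijective, the non-negative form $h$ is coercive on $\cV$, so $\cV$ is closed in $\cW$ and $\cV=\cW$.
\end{proof}

\begin{asm}[\emph{Compactness}]\label{asm:A}
The embedding $\cV\hookrightarrow L^2(\Omega)$ is compact.
\end{asm}

This holds if $\Omega$ is bounded or if $a(x)\to\infty$ as $|x|\to\infty$, cf.~\cite[Lem.~2.3]{FST}. Let $L\ge0$ be the self-adjoint operator in $L^2(\Omega,m\,\dd x)$ defined by the closed form $h$ on $\cV$.

\begin{theorem}\label{thm:ess}
Under Assumption~\ref{asm:A}, $\se(G)=-\frac12\se(L)$. All other points of $\sigma(G)$ are isolated eigenvalues of finite algebraic multiplicity.
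\end{theorem}

\begin{proof}
The operator $T(\la)-(H+2\la m)=\la^2-2\la$ is compact from $\cV$ to $\cV^*$. Since $\cV=\Dom((L+1)^{1/2})$, the operator $H+2\la m:\cV\to\cV^*$ is equivalent to $(L+2\la)(L+1)^{-1}$. Now apply Theorem~\ref{thm:equiv}. The last claim holds because $\C\setminus\se(G)$ is connected and contains the point $1\in\rho(G)$, cf.~\cite[Sec.~IX.1]{EE}.
\end{proof}

A half-line of essential spectrum appears as soon as the coefficients are nearly constant on the scale $a^{-1/2}$ near some sequence of points.

\begin{proposition}\label{prop:full}
Let Assumption~\ref{asm:A} hold. Let $x_n\in\Omega$, $A_n\to\infty$ and $\kappa\ge0$ be such that $A_n\dist(x_n,\Rd\setminus\Omega)^2\to\infty$ and, as functions of $y$,
\[
A_n^{-1}a(x_n+A_n^{-1/2}y)\to1,\qquad A_n^{-1}q(x_n+A_n^{-1/2}y)\to\kappa\qquad\text{in }L^1_\loc(\Rd).
\]
Then $(-\infty,-\kappa/2]\subset\se(G)$.
\end{proposition}

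\begin{proof}
By scaling, $L$ is unitarily equivalent to an operator $L_n$ of the same type, with form $h_n$, weight $m_n\to1$ and potential $q_n\to\kappa$, on a domain that contains any given ball for large $n$. Fix $0\ne f\in C_0^\infty(\Rd)$. Let $\mu_n$ and $\mu$ be the spectral measures of $f$ for $L_n$ and for $-\Delta+\kappa$ in $L^2(\Rd)$. For $s>0$,
\begin{equation}\label{min}
\int\frac{st}{s+t}\,\dd\mu_n(t)=\min_u\Big(h_n[u]+s\int m_n|u-f|^2\,\dd x\Big),
\end{equation}
and likewise for $\mu$. These minima converge to the one for $\mu$. Indeed, the upper bound follows by inserting $u\in C_0^\infty(\Rd)$. For the lower bound, the minimizers are bounded in $W^{1,2}(B_R)$ for each $R$, by Poincar\'e's inequality and because $m_n\to1$ in measure on $B_R$. Along a subsequence they converge weakly in $W^{1,2}_\loc$ and a.e., while $m_n\to1$ and $q_n\to\kappa$ a.e. Weak lower semicontinuity and Fatou's lemma give the lower bound.

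Since also $\mu_n(\R)\to\mu(\R)$, the Stieltjes transforms converge by \eqref{min}, and $\mu_n\to\mu$ vaguely. Hence $[\kappa,\infty)=\supp\mu\subset\sigma(L)$. This set has no isolated points, so it lies in $\se(L)$.
\end{proof}

\begin{remark}
Suppose that $a$ is locally Lipschitz and that $a\to\infty$, $|\nabla a|=o(a^{3/2})$ and $q=o(a)$ at infinity. Then $\nabla a^{-1/2}\to0$, and we may take $A_n=a(x_n)$. So $\se(G)=(-\infty,0]$ if $\Omega$ contains balls $B(x_n,r_n)$ with $|x_n|\to\infty$ and $r_n^2a(x_n)\to\infty$. By comparison, \cite[Thm.~4.2]{FST} needs a nearly one-dimensional profile in a tube of radius much larger than $a^{-1/4}$.
\end{remark}

\section{Non-real eigenvalues}\label{sec:nonreal}

For $c\ge0$, let $E_1(c)\le E_2(c)\le\dots$ be the min-max values in $L^2(\Omega)$ of the form $h[u]+2c\|a^{1/2}u\|^2+c^2\|u\|^2$ on $\cV$.

\begin{theorem}\label{thm:nonreal}
Let $\la_1,\dots,\la_n$ be eigenvalues of $G$ with positive imaginary part, each repeated at most according to its algebraic multiplicity. Then
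\begin{equation}\label{prod}
\prod_{j=1}^n|\la_j-c|^2\ge\prod_{j=1}^nE_j(c),\qquad c\ge0 .
\end{equation}
Under Assumption~\ref{asm:A}, the number $\mathcal N(R)$ of such eigenvalues with $|\la|\le R$, counted with multiplicity, is finite for every $R>0$. Moreover, with $C_d$ depending only on $d$,
\begin{equation}\label{count}
\mathcal N(R)\le C_d\,R^d\int_\Omega\e^{-2a(x)/R}\,\dd x .
\end{equation}
\end{theorem}

\begin{proof}
On $\cH$ consider the Hermitian form $[(u,v),(u',v')]:=h(u,u')-\langle v,v'\rangle$. The operator $G$ is symmetric with respect to it, because on $\Dom(G)$
\[
[G(u,v),(u',v')]=h(v,u')+h(u,v')+2\langle a^{1/2}v,a^{1/2}v'\rangle .
\]
Choose an $n$-dimensional invariant subspace $\cL\subset\Dom(G)$ on which $G$ has the eigenvalues $\la_1,\dots,\la_n$. Since $\la_j\ne\overline{\la_k}$ for all $j,k$, the form $[\cdot,\cdot]$ vanishes on $\cL\times\cL$.

Let $(u,v)\in\cL$, so that $h[u]=\|v\|^2$. Write $(u,v)=G(u',v')$ with $(u',v')\in\cL$. Then $u=v'\in\cV$, $v=-Hu'-2au$, and $h(u',u)=\langle v',v\rangle=\langle u,v\rangle$. Pairing the equation for $v$ with $u$ gives $\|a^{1/2}u\|^2=-\Re\langle v,u\rangle$. Hence
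\begin{equation}\label{square}
h[u]+2c\|a^{1/2}u\|^2+c^2\|u\|^2=\|v-cu\|^2 .
\end{equation}
The map $(u,v)\mapsto u$ is injective on $\cL$, as $h[u]=\|v\|^2$. Its range is an $n$-dimensional subspace of $\cV$, on which $Zu:=v$ defines an operator similar to $G|_\cL$. Give this subspace the inner product of $L^2(\Omega)$. By \eqref{square} and the min-max principle, the $j$-th eigenvalue of $(Z-c)^*(Z-c)$ is at least $E_j(c)$. Taking the determinant proves \eqref{prod}.

Now let $|\la_j|\le R$ and take $c=R$. Then $E_j(R)\ge R^2$ and $\prod_{j\le n}E_j(R)\le(4R^2)^n$. So at least $n/2$ of the numbers $E_j(R)$ are at most $16R^2$. Under Assumption~\ref{asm:A} we have $E_j(R)\to\infty$, and therefore
\[
\mathcal N(R)\le2\,\#\{j:E_j(R)\le16R^2\}<\infty .
\]
Finally, \eqref{count} follows from the Golden--Thompson bound for Dirichlet realizations, $\tr\e^{-t(-\Delta+U)}\le(4\pi t)^{-d/2}\int_\Omega\e^{-tU}\dd x$ for $U\ge0$, cf.~\cite[Sec.~9]{Si}, with $U=q+2Ra$ and $t=R^{-2}$.
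\end{proof}

\begin{remark}
If $\Omega$ is bounded and $a$ is a constant with $a^2<E_1(0)$, then \eqref{prod} is an equality for the $n$ eigenvalues of smallest modulus. If $a(x)\ge|x|^p$ with $p>0$, then \eqref{count} gives $\mathcal N(R)=O(R^{d+d/p})$. For $\Omega=\R$, $q=0$ and $a(x)=x^{2n}$ this is the exact order, by \cite[Prop.~6.1]{FST}.
\end{remark}

\section{Gaps in the essential spectrum for $d\ge3$}\label{sec:gap}

\begin{asm}[\emph{No strong local singularities}]\label{asm:B}
For all $R,\delta>0$ there is a constant $C$ such that
\[
\|a^{1/2}u\|^2\le\delta h[u]+C\|u\|^2,\qquad u\in C_0^\infty(\Omega\cap B_R).
\]
\end{asm}

For $d\ge3$ this holds if $a\in L^{d/2}(\Omega\cap B_R)$ for all $R$, by Sobolev's inequality. It also follows from \cite[Asm.~I]{FST}. There $a=a_{\rm r}+a_{\rm s}$, where $a_{\rm r}$ is bounded on bounded sets and $a_{\rm s}$ has relative bound $0$ with respect to $-\Delta+q+a_{\rm r}$, cf.~\cite[Proof of Thm.~2.4]{FST}; hence $a_{\rm s}$ has relative form bound $0$ \cite[Thm.~X.18]{RS}.

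\begin{theorem}\label{thm:gap}
Let $d\ge3$ and let Assumptions~\ref{asm:A} and~\ref{asm:B} hold. If $\la\in\se(G)$ and $\la'<\la$ are such that $(\la',\la)\cap\se(G)=\emptyset$, then
\[
|\la'|\le\frac{d+2}{d-2}\,|\la| .
\]
In particular, $\se(G)$ is empty or unbounded, and $0$ is never an isolated point of it.
\end{theorem}

The proof is given at the end of this section. By Theorem~\ref{thm:ess}, it suffices to show the following: if
\begin{equation}\label{gap.hyp}
\alpha>0,\qquad\beta>c_d\alpha,\qquad[\alpha,\beta]\cap\se(L)=\emptyset,\qquad\alpha\notin\sigma(L),
\end{equation}
then the spectral projection $P:=1_{[0,\alpha]}(L)$ has finite rank. We fix such $\alpha$ and $\beta$.

\subsection{A Clifford multiplier}
Let $\gamma_0,\dots,\gamma_d$ be Hermitian $n\times n$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. For $\xi\in\R^{d+1}$ put $\gamma(\xi):=\sum_i\xi_i\gamma_i$. If $\xi\in S^d$, then $\gamma(\xi)$ is Hermitian and unitary.

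\begin{lemma}\label{lem:mult}
For every $c>c_d$ there are $M>0$ and a smooth map $\Theta:\Rd\to S^d$ of degree $\pm1$, with $\Theta(y)=(1,0,\dots,0)$ for $|y|\ge M$, such that $\phi:=\gamma(\Theta)$ satisfies
\begin{equation}\label{mult}
\|\nabla(\phi u)\|^2_{L^2(\Rd)}\le c\,\|\nabla u\|^2_{L^2(\Rd)},\qquad u\in W^{1,2}(\Rd;\C^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_\infty(y):=(\cos\theta,\sin\theta\,y/|y|)$ with $\theta:=2\arctan(1/|y|)$; this is the inverse stereographic projection. Put $J(y):=2/(1+|y|^2)$. For $u=J^{(d-2)/2}f\circ\Theta_\infty$ we have the classical identities
\begin{equation}\label{conf}
\int_{\Rd}|\nabla u|^2=\int_{S^d}\Big(|\nabla f|^2+\frac{d(d-2)}4|f|^2\Big),\qquad\int_{\Rd}J^2|u|^2=\int_{S^d}|f|^2 .
\end{equation}
The space $\mathcal Y_l$ of $\C^n$-valued spherical harmonics of degree $l$ is the eigenspace of the first form on $S^d$ for the eigenvalue
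\begin{equation}\label{yl}
\Lambda_l:=(l+d/2)(l+d/2-1),\qquad l\in\N_0 .
\end{equation}

Let $\mathcal D:=\sum_i\gamma_i\partial_i$ on $\R^{d+1}$, so that $\mathcal D^2=\Delta$. Let $\mathcal M_l\subset\mathcal Y_l$ consist of the homogeneous polynomials $g$ of degree $l$ with $\mathcal Dg=0$, and let $\mathcal M_{-1}:=\{0\}$. For $g\in\mathcal M_l$ one has $\mathcal D(\gamma(\xi)g)=(2l+d+1)g$, hence $\gamma(\xi)g\in\mathcal Y_{l+1}$. For $f\in\mathcal Y_l$ it follows that $\mathcal Df\in\mathcal M_{l-1}$ and $f-(2l+d-1)^{-1}\gamma(\xi)\mathcal Df\in\mathcal M_l$. Thus
\[
\mathcal Y_l=\mathcal M_l\oplus\gamma(\xi)\mathcal M_{l-1}.
\]
The sum is orthogonal in $L^2(S^d;\C^n)$, because $\gamma(\xi)\mathcal M_l\subset\mathcal Y_{l+1}$ is orthogonal to $\mathcal M_{l-1}$. So $L^2(S^d;\C^n)$ is the orthogonal sum of all the spaces $\mathcal M_l\subset\mathcal Y_l$ and $\gamma(\xi)\mathcal M_l\subset\mathcal Y_{l+1}$, and multiplication by $\gamma(\xi)$ exchanges these two spaces isometrically. Since $\Lambda_{l+1}/\Lambda_l\le\Lambda_1/\Lambda_0=c_d$, the function $\gamma(\Theta_\infty)$ satisfies \eqref{mult} with the constant $c_d$.

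To define $\Theta$, replace $\theta$ by $\theta\,\zeta(|y|/M)$, where $\zeta$ is smooth and non-increasing, $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Then $\Theta$ has degree $\pm1$, $|\Theta-\Theta_\infty|\le C/M$ and $|\nabla(\Theta-\Theta_\infty)|\le C/(M|y|)$. By Hardy's inequality, $\|\nabla(\gamma(\Theta-\Theta_\infty)u)\|\le CM^{-1}\|\nabla u\|$. It remains to take $M$ large.
\end{proof}

\subsection{The local density of states}
Let $\{u_j\}$ be an orthonormal basis of $\Ran P$ in $L^2(\Omega,m\,\dd x)$, and put
\[
\varrho:=\sum_j|u_j|^2,\qquad N(R):=\int_{B_R}\varrho\,m\,\dd x,\qquad D(R):=\int_{B_R}\varrho\,\dd x\le N(R).
\]
The rank of $P$ is $\sup_RN(R)$. Below, constants $C$ may depend on $L$, $\alpha$ and $\beta$, but not on the parameters $R,w,K,p$.

\begin{lemma}\label{lem:dos}
Let Assumption~\ref{asm:B} hold. Then:
\begin{enumerate}[\upshape i)]
\item $N(R)<\infty$ for all $R>0$;
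\item for $0<w\le R$ and $K\ge1$,
\[
\frac{D(R)}{w^2}\le CK^d\Big(\frac Rw\Big)^{d+2}+\frac C{K^2}\Big(N(R+w)+\frac{D(R+w)}{w^2}\Big);
\]
\item for real $f\in C_0^\infty(\Rd)$,
\[
\|(1-P)fP\|_2^2\le\min\Big\{\int f^2\varrho\,m\,\dd x,\ C\int|\nabla f|^2\varrho\,\dd x\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All three claims use the identity
\begin{equation}\label{IMS}
h[\chi u]=\Re\langle\chi Lu,\chi u\rangle_m+\|u\nabla\chi\|^2,\qquad u\in\Ran P,\quad\chi\in C_0^\infty(\Rd;\R).
\end{equation}

i) Let $I_R:\Ran P\to L^2(B_R,\dd x)$ be the restriction map, and let $\supp\chi\subset B_R$. Denote by $X_0$ and $X_1$ the bounded map $u\mapsto\chi u$ from $\Ran P$ into $L^2(\Omega,m\,\dd x)$ and into $\cW$, respectively. By \eqref{IMS} and Assumption~\ref{asm:B}, with constants depending on $\chi$,
\[
\|X_1u\|^2\le\|X_0Lu\|^2+\|X_0u\|^2+C\|I_Ru\|^2,\qquad\|X_0u\|^2\le\delta\|X_1u\|^2+C_\delta\|I_Ru\|^2 .
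\]
Let $\|\cdot\|_{s,k}$, $s\ge2$, be the $\ell^s$-norm of the first $k$ singular values. It is a unitarily invariant norm which is finite on bounded operators. Hence
\[
\|X_1\|_{s,k}\le(1+\alpha)\|X_0\|_{s,k}+C\|I_R\|_{s,k},\qquad\|X_0\|_{s,k}\le\delta^{1/2}\|X_1\|_{s,k}+C'_\delta\|I_R\|_{s,k}.
\]
Choosing $\delta$ small and letting $k\to\infty$, we see that $I_R\in\cS_s$ implies $X_0,X_1\in\cS_s$. The embedding $W_0^{1,2}(B_R)\hookrightarrow L^2(B_R)$ is in $\cS_{2d}$. Taking $\chi=1$ on $B_{R'}$, $R'<R$, we obtain $I_{R'}\in\cS_{2d}$ from the boundedness of $X_1$, and $I_{R'}\in\cS_{s'}$ with $1/s'=1/s+1/(2d)$ from $I_R\in\cS_s$. After $d$ steps, $I_R\in\cS_2$ for every $R$. Thus $X_0\in\cS_2$, which proves i).

ii) Take $\chi=1$ on $B_R$, $0\le\chi\le1$, $\supp\chi\subset B_{R+w}$ and $|\nabla\chi|\le2/w$. For $u\in\Ran P$, Hardy's inequality gives $\|\chi u\|^2\le CR^2h[u]\le CR^2\alpha\|u\|_m^2$. So the Fourier transform satisfies $|\widehat{\chi u}(\xi)|^2\le CR^{d+2}\|u\|_m^2$. By Bessel's inequality, $\sum_j|\widehat{\chi u_j}(\xi)|^2\le CR^{d+2}$ for each $\xi$. By \eqref{IMS},
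\[
\sum_j\|\nabla(\chi u_j)\|^2\le\alpha N(R+w)+4w^{-2}D(R+w).
\]
Now write $D(R)\le\sum_j\int|\widehat{\chi u_j}|^2\,\dd\xi$. Use the first bound for $|\xi|\le K/w$ and the second for $|\xi|>K/w$.

iii) The first bound is clear. By i), $X:=PfP$ and $Z:=(1-P)fP$ are Hilbert--Schmidt. Let $L_P:=L|_{\Ran P}$ and $g:=\dist(\alpha,\sigma(L))>0$. Sum \eqref{IMS} with $\chi=f$ over the $u_j$. The left side is at least $\tr(X^2L_P)+(\alpha+g)\|Z\|_2^2$. Since $Pf^2P=X^2+Z^*Z$, the right side is at most $\tr(X^2L_P)+\alpha\|Z\|_2^2+\int|\nabla f|^2\varrho\,\dd x$.
\end{proof}

\subsection{The topological estimate}
This is the only step that uses $\beta>c_d\alpha$.

\begin{lemma}\label{lem:flux}
Let Assumption~\ref{asm:B} and \eqref{gap.hyp} hold. Then there is $C_0\ge0$ such that
\begin{equation}\label{flux}
N(R)\le C_0+\frac Cw\big(N(R+w)D(R+w)\big)^{1/2},\qquad0<w\le R .
\end{equation}
\end{lemma}

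\begin{proof}
Fix $c\in(c_d,\beta/\alpha)$ and take $\Theta,\phi,M$ from Lemma~\ref{lem:mult}. Let $L$ and $P$ act componentwise on $\C^n$-valued functions. For $p=(b,\eps)$ in the half-space $\Rd\times(0,\infty)$ put
\[
\phi_p(x):=\phi\Big(\frac{x-b}\eps\Big),\qquad A(p):=P\phi_pP\quad\text{on }\Ran P\otimes\C^n .
\]
Then $A(p)$ is self-adjoint and $\|A(p)\|\le1$. Since $\phi_p(x)$ is unitary and \eqref{mult} is invariant under translations and dilations, $h[\phi_p\psi]\le c\,h[\psi]$ for $\psi\in\cV\otimes\C^n$.

\smallskip\noindent$\bullet$ Step 1: there is $\delta>0$ such that $A(p)^2\ge\delta^2$ for all $p$ outside a compact subset of the half-space.

The projection $\Pi:=1_{(\alpha,\beta]}(L)$ has finite rank. For a unit vector $\psi\in\Ran P\otimes\C^n$,
\[
\|(1-P-\Pi)\phi_p\psi\|_m^2\le\beta^{-1}h[\phi_p\psi]\le c\alpha/\beta ,
\]
and hence
\[
\|A(p)\psi\|_m^2\ge1-c\alpha/\beta-\|\Pi\phi_pP\|^2 .
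\]
It suffices to show that $\|\Pi\phi_pP\|\to0$ along sequences that leave every compact set. Passing to a subsequence, either $\eps\to\infty$, or $\eps\to0$, or $\eps$ is bounded and $|b|\to\infty$. Put $\kappa_p:=\phi_p(0)$ in the first case and $\kappa_p:=\gamma_0$ otherwise. Then $\phi_p-\kappa_p$ is bounded and tends to $0$ locally in measure. As $\Pi P=0$ and $\Pi$ has finite rank, $\|\Pi\phi_pP\|\le\|(\phi_p-\kappa_p)\Pi\|\to0$.

\smallskip\noindent$\bullet$ Step 2: a form which is closed outside a compact set.

Choose an odd $f\in C_0^\infty(\R;\R)$ with $f=1$ on $[\delta,2]$, where we may assume $\delta<1$, and put $F(p):=f(A(p))$. By Lemma~\ref{lem:dos}~i), $p\mapsto A(p)-\gamma_0=P(\phi_p-\gamma_0)P$ is smooth with values in $\cS_1$. The Fourier representation of $f$ and Duhamel's formula show that the same is true of $F-\gamma_0$. They also show that first derivatives of $F$ are bounded by a constant times those of $A$, in every Schatten norm and in operator norm.

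Let $\Gamma:=\gamma_0\gamma_1\cdots\gamma_d$. Then $\Gamma^2=\pm1$ and $\Gamma\gamma_i=(-1)^d\gamma_i\Gamma$. Hence $\Gamma A=(-1)^dA\Gamma$ and, since $f$ is odd, $\Gamma F=(-1)^dF\Gamma$. On the half-space define the $d$-form
\[
\omega:=\tr\big(\Gamma F(\dd F)^d\big),\qquad\text{so that}\qquad\dd\omega=\tr\big(\Gamma(\dd F)^{d+1}\big).
\]
Outside the compact set of Step 1 we have $F^2=1$, so $F$ anticommutes with $\dd F$. There, by cyclicity of the trace,
\[
\dd\omega=\tr\big(\Gamma F^2(\dd F)^{d+1}\big)=(-1)^{d+1}\tr\big(F\Gamma F(\dd F)^{d+1}\big)=-\dd\omega .
\]
Thus $\dd\omega$ has compact support, and $C_1:=\int|\dd\omega|<\infty$.

\smallskip\noindent$\bullet$ Step 3: comparison with an explicit closed form.

Let $\omega_0:=\tr\big(\Gamma P\phi_p(\dd\phi_p)^dP\big)$, where $\dd$ acts on $p$. On $S^d$ the Clifford relations give $\Gamma\gamma(\xi)(\dd\gamma(\xi))^d=\pm d!\,{\rm vol}_{S^d}$. Writing $\Theta_x(p):=\Theta((x-b)/\eps)$, we obtain
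\begin{equation}\label{om0}
\omega_0=\pm n\,d!\int\Theta_x^*({\rm vol}_{S^d})\,\varrho(x)m(x)\,\dd x .
\end{equation}
In particular $\dd\omega_0=0$. Put
\[
N_p:=\int_{B(b,M\eps)}\varrho\,m\,\dd x,\qquad D_p:=\int_{B(b,M\eps)}\varrho\,\dd x,\qquad e_p:=\min\{N_p,\eps^{-2}D_p\}.
\]
We claim that the coefficients of the forms in the coordinates $(b,\eps)$ satisfy
\begin{equation}\label{om.est}
|\omega|\le C\eps^{-d}N_p^{3/2},\qquad|\omega-\omega_0|\le C\eps^{-d}e_p .
\end{equation}

Let $\partial$ stand for any of $\eps\,\partial/\partial b_k$ and $\eps\,\partial/\partial\eps$. We have $\|\partial F\|\le C$ and $\|\partial F\|_2\le C\|\partial A\|_2\le CN_p^{1/2}$. Since $d\ge3$, the first bound in \eqref{om.est} follows.

Let $g$ be a product of at most $d+1$ factors of the form $\phi_p$ or $\partial\phi_p$. Then $|g|\le C$, $|\nabla_xg|\le C/\eps$, and $g$ is constant outside $B(b,M\eps)$. Subtracting this constant and applying Lemma~\ref{lem:dos}~iii) to the real and imaginary parts of the entries, we get
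\begin{equation}\label{comm}
\|(1-P)gP\|_2^2+\|Pg(1-P)\|_2^2\le Ce_p .
\end{equation}
With $Z:=(1-P)\phi_pP$ we have $1-A^2=Z^*Z$. The function $(f(s)-s)/(1-s^2)$ agrees on $(-1,1)$ with some $f_1\in C_0^\infty(\R)$, and $F-A=f_1(A)Z^*Z$. So \eqref{comm} gives
\[
\|F-A\|_1+\|\partial(F-A)\|_1\le Ce_p .
\]
Thus replacing $F$ by $A$ in $\omega$ causes an error of at most $C\eps^{-d}e_p$. The inner projections in $\tr(\Gamma A(\dd A)^d)$ can then be removed one at a time with errors of the same size, because $Pg_1g_2P-Pg_1Pg_2P=Pg_1(1-P)g_2P$ has trace norm at most $Ce_p$ by \eqref{comm}. This proves \eqref{om.est}.

\smallskip\noindent$\bullet$ Step 4: Stokes' theorem.

Put $\eps_0:=w/(2M)$. Choose a smooth $\chi(b,\eps)=\chi_1(b)\chi_2(\eps)$, with $0\le\chi_1,\chi_2\le1$ and $|\nabla\chi|\le C/w$, such that $\chi_1=1$ on $B_R$, $\supp\chi_1\subset B_{R+w/2}$, $\chi_2=1$ near $0$ and $\chi_2=0$ on $[\eps_0,\infty)$. Apply Stokes' theorem to $\chi(\omega-\omega_0)$ on $\{\eps>\eps_1\}$. For small $\eps_1$ this gives
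\begin{equation}\label{stokes}
\Big|\int_{\eps=\eps_1}\chi_1\,(\omega-\omega_0)\Big|\le C_1+\frac Cw\int_0^{\eps_0}\int_{B_{R+w/2}}\eps^{-d}e_p\,\dd b\,\dd\eps .
\end{equation}
For $\eps\le\eps_0$, Fubini's theorem yields
\begin{equation}\label{fub}
\eps^{-d}\int_{B_{R+w/2}}N_p\,\dd b\le CN(R+w),\qquad\eps^{-d}\int_{B_{R+w/2}}D_p\,\dd b\le CD(R+w).
\end{equation}
So the double integral in \eqref{stokes} is at most
\[
C\int_0^\infty\min\{N(R+w),\eps^{-2}D(R+w)\}\,\dd\eps=2C\big(N(R+w)D(R+w)\big)^{1/2}.
\]
Now let $\eps_1\to0$. Since $\varrho m$ is integrable on bounded sets, $N_p\to0$ uniformly for $b\in B_{R+w/2}$. By \eqref{om.est} and \eqref{fub}, $\int_{\eps=\eps_1}\chi_1\omega\to0$. The Jacobian of $\Theta$ has compact support and integral $\pm|S^d|$. Hence \eqref{om0} and dominated convergence give
\[
\Big|\int_{\eps=\eps_1}\chi_1\omega_0\Big|\longrightarrow n\,d!\,|S^d|\int\chi_1\varrho\,m\,\dd x\ge n\,d!\,|S^d|\,N(R).
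\]
This proves \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If the claim failed, Theorem~\ref{thm:ess} would provide $\alpha,\beta$ as in \eqref{gap.hyp} with $\alpha>2|\la|\in\se(L)$. Then $P$ would have infinite rank. We show that $N$ is bounded, which is a contradiction.

Put $Y(R,w):=N(R)+w^{-2}D(R)$ and $\eta:=2^{-d-4}$. By Lemma~\ref{lem:flux} and Young's inequality,
\[
Y(R,w)\le C_0+\eta N(R+w)+Cw^{-2}D(R+w),\qquad0<w\le R .
\]
Estimate the last term by Lemma~\ref{lem:dos}~ii) at the radius $R+w$, with a large fixed $K$. This gives
\[
Y(R,w)\le2\eta\,Y(R+2w,w)+C(R/w)^{d+2}.
\]
Given $R$, let $w_k:=2^{-k}R$, $R_0:=R$, $R_{k+1}:=R_k+2w_k<5R$ and $Y_k:=Y(R_k,w_k)$. Then
\[
Y_k\le2^{-d-3}\,Y_{k+1}+C\,2^{k(d+2)} .
\]
By Lemma~\ref{lem:dos}~i), $Y_k\le N(5R)+4^kR^{-2}D(5R)$ is finite and $2^{-k(d+3)}Y_k\to0$. Iterating, we obtain $N(R)\le Y_0\le2C$ with $C$ independent of $R$.
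\end{proof}

\section{Examples}\label{sec:ex}

In this section $\Omega=\Rd$, $q$ is locally bounded, and the dampings we construct are smooth and diverge at infinity. Thus Assumptions~\ref{asm:A} and~\ref{asm:B} hold.

Consider a locally finite tiling of $\Rd$ by cubes $Q_j$. For a cube $Q$, let $t_k^{\rm N}(Q)\le t_k^{\rm D}(Q)$, $k\in\N$, be the Neumann and Dirichlet eigenvalues of $m^{-1}(-\Delta+q)$ on $Q$. Put $s_k^\bullet:=(1+t_k^\bullet)^{-1}$ for $\bullet\in\{{\rm N},{\rm D}\}$, and
\[
\delta(Q):=\inf_{K\in\N}\Big(\sum_{k\le K}\big(s_k^{\rm N}(Q)-s_k^{\rm D}(Q)\big)+s_{K+1}^{\rm N}(Q)\Big).
\]

\begin{lemma}\label{lem:cells}
\begin{enumerate}[\upshape i)]
\item If $\delta(Q_j)\to0$, then $\se(L)$ is the set of finite limits of sequences $t^{\rm D}_{k_i}(Q_{j_i})$ with $j_i\to\infty$.
\item If $t_1^{\rm D}(Q_j)\le\alpha<\beta\le t_2^{\rm N}(Q_j)$ for all $j$, then $(\alpha,\beta)\cap\sigma(L)=\emptyset$.
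\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_j^\bullet$ be the resolvents at $-1$ of the operators on $Q_j$. By Dirichlet--Neumann bracketing, $\bigoplus_jS_j^{\rm D}\le(L+1)^{-1}\le\bigoplus_jS_j^{\rm N}$.

i) Given a unit vector $f$, let $E$ be the orthogonal projection onto a space of dimension $K+1$ containing $f$ and the first $K$ eigenvectors of $S_j^{\rm D}$. By Ky Fan's principle,
\[
\langle(S_j^{\rm N}-S_j^{\rm D})f,f\rangle_m\le\tr\big(E(S_j^{\rm N}-S_j^{\rm D})E\big)\le\sum_{k\le K+1}s_k^{\rm N}(Q_j)-\sum_{k\le K}s_k^{\rm D}(Q_j).
\]
So $\|S_j^{\rm N}-S_j^{\rm D}\|\le\delta(Q_j)\to0$, and $\bigoplus_j(S_j^{\rm N}-S_j^{\rm D})$ is compact. Hence $(L+1)^{-1}-\bigoplus_jS_j^{\rm D}$ is compact, and Weyl's theorem applies.

ii) Let $t\in(\alpha,\beta)$ and $X:=(L+1)^{-1}-(t+1)^{-1}$. Let $\mathcal E$ be the closed span of the Dirichlet ground states, and let $\mathcal F$ be the orthogonal complement of the Neumann ground states. For some $\eta>0$, $X\ge\eta$ on $\mathcal E$ and $X\le-\eta$ on $\mathcal F$ in the sense of forms. On each cube these spaces have dimension one and codimension one and meet trivially, so $\mathcal E+\mathcal F$ is dense. For $f\in\mathcal E$ and $g\in\mathcal F$,
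\[
\Re\langle X(f+g),f-g\rangle_m\ge\eta(\|f\|_m^2+\|g\|_m^2)\ge\eta\|f+g\|_m\|f-g\|_m .
\]
Thus the self-adjoint operator $X$ satisfies $\|Xu\|_m\ge\eta\|u\|_m$ and is invertible.
\end{proof}

Fix an open cube $Q_0$. By a \emph{model measure} we mean a non-zero finite sum $\mu$ of point masses in $Q_0$ if $d=1$, and of uniform measures on spheres in $Q_0$ if $d\ge2$. Let $t_k^\bullet(\mu)\in[0,\infty]$ be the min-max values of $\int_{Q_0}|\nabla u|^2\dd x\big/\!\int|u|^2\dd\mu$ on $W^{1,2}(Q_0)$ and on $W_0^{1,2}(Q_0)$, and define $s_k^\bullet(\mu)$ as before. Enumerate the unit lattice cubes as $U_n$, $n\in\N$.

\begin{lemma}\label{lem:model}
Let $\mu_n$ be model measures, $\eta_n>0$, and let $a_0$ be locally bounded. There are a subdivision of each $U_n$ into finitely many cubes and a smooth $a\ge\max\{a_0,|x|^2\}$ such that $|s_k^\bullet(Q)-s_k^\bullet(\mu_n)|\le\eta_n$ for all cubes $Q\subset U_n$ of the subdivision, all $k$ and both boundary conditions.
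\end{lemma}

\begin{proof}
The $s_k^\bullet(\mu)$ are the max-min values of the quotient of $\int|u|^2\dd\mu$ by $\int|\nabla u|^2+\int|u|^2\dd\mu$, and the denominator is equivalent to $\|u\|^2_{W^{1,2}(Q_0)}$. So they are continuous, uniformly in $k$, under perturbations of numerator and denominator that are small as bounded forms on $W^{1,2}(Q_0)$. The values of $|u|^2$ for $d=1$, and its spherical means for $d\ge2$ at radii away from $0$, are H\"older continuous, uniformly on the unit ball of $W^{1,2}(Q_0)$. Hence mollifying $\mu_n$, radially if $d\ge2$, gives $0\le w_n\in C_0^\infty(Q_0)$ whose values $s_k^\bullet$ are within $\eta_n/2$ of $s_k^\bullet(\mu_n)$.

Choose a smooth $a_1\ge\max\{a_0,|x|^2\}$. Divide $U_n$ into congruent cubes $Q=x_Q+\ell Q_0$, and on each put $a:=a_1+\ell^{-2}w_n((x-x_Q)/\ell)$. After rescaling to $Q_0$, the potential is $\ell^2q$ and the weight is $w_n+\ell^2(1+a_1)$. It remains to take $\ell=\ell_n$ small.
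\end{proof}

\subsection{Examples for $d\le2$}

\begin{theorem}\label{thm:any}
Let $d\in\{1,2\}$, $\Omega=\Rd$, and let $q$ and $a_0$ be locally bounded. For every closed set $\Sigma$ with $0\in\Sigma\subset(-\infty,0]$ there is a smooth damping $a\ge\max\{a_0,|x|^2\}$ such that $\se(G)=\Sigma$. Conversely, if $q$ is bounded and $a$ diverges at infinity, then $\se(G)$ is a set of this kind.
\end{theorem}

\begin{proof}
We first find, for all $t,\eta>0$, a model measure with
\begin{equation}\label{model}
t_2^{\rm D}\le\eta,\qquad t\le t_3^{\rm N}\le t_3^{\rm D}\le t+\eta,\qquad t_4^{\rm N}\ge1/\eta .
\end{equation}

For $d=1$ let $Q_0=(0,4)$ and $\mu=M\delta_1+(2/t)\delta_2+M\delta_3$. Then $t_4^{\rm N}=\infty$. If $u(1)=u(3)=0$, then $\int|u'|^2\ge2|u(2)|^2$, so $t_3^{\rm N}\ge t$. If $u$ is affine between consecutive integers and $u(0)=u(4)=0$, then for $\eps>0$
\[
\int|u'|^2\le2(1+\eps)|u(2)|^2+(2+\eps^{-1})\big(|u(1)|^2+|u(3)|^2\big).
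\]
Hence $t_2^{\rm D}\le(2+\eps^{-1})/M$ and $t_3^{\rm D}\le\max\{(1+\eps)t,(2+\eps^{-1})/M\}$. Take $\eps$ small and then $M$ large.

For $d=2$ let $Q_0=(-1,1)^2$. Place the same three masses, multiplied by $2\pi/S$, uniformly on the circles $|x|=\e^{-jS}$, $j=1,2,3$. For $u(x)=f(-S^{-1}\log|x|)$ in the unit disc, both forms equal $2\pi/S$ times the one-dimensional forms of $f$. This gives the same upper bounds. For the lower bounds, drop the energy outside the unit disc and split $u$ into its radial part and a remainder $u_1$. Both forms split accordingly. By Fourier series, the mean of $|u_1|^2$ over each circle is at most $(2\pi)^{-1}\int_{B_1}|\nabla u_1|^2$. With $\tau:=S/(2M+2/t)$ we obtain $t_3^{\rm N}\ge\min\{t,\tau\}$ and $t_4^{\rm N}\ge\tau$. So \eqref{model} holds for large $S$.

Now choose numbers $t_n>0$ whose finite subsequential limits form the set $-2\Sigma$. Let $\mu_n$ satisfy \eqref{model} with $t=t_n$ and $\eta=1/n$, and apply Lemma~\ref{lem:model} with $\eta_n=1/n$. Taking $K=3$ shows that $\delta(Q_j)\to0$. Lemma~\ref{lem:cells}~i) gives $\se(L)=\{0\}\cup(-2\Sigma)=-2\Sigma$, and Theorem~\ref{thm:ess} gives $\se(G)=\Sigma$.

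For the converse, take disjointly supported translates $f_j$ of a fixed test function. Then $h[f_j]/\|f_j\|_m^2\to0$, so $0\in\se(L)$.
\end{proof}

\subsection{Examples for $d\ge3$}

\begin{proposition}\label{prop:sharp}
Let $d\ge3$ and $\Omega=\Rd$.
\begin{enumerate}[\upshape i)]
\item For $q(x)=(1+|x|^2)^2$ there is a smooth damping $a\ge|x|^2$ with
\[
\se(G)=\big\{-\tfrac12(l+d/2)(l+d/2-1):l\in\N_0\big\}.
\]
In particular, equality occurs in Theorem~\ref{thm:gap}.
\item For $q=0$ and any $c\in(1,d/(d-2))$ there are a smooth damping $a\ge|x|^2$ and $\la<0$ with $(c\la,\la)\cap\se(G)=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Let $\tau_1\le\tau_2\le\dots$ be the min-max values of $\int|\nabla u|^2\big/\!\int J^2|u|^2$ on $C_0^\infty(\Rd)$. By \eqref{conf}, they are the numbers $\Lambda_l$ from \eqref{yl}, repeated with finite multiplicities. Let $Q_j=U_j$, with centre $x_j$. Fix $\zeta_0,\zeta\in C_0^\infty((-\frac12,\frac12)^d)$ with values in $[0,1]$, such that $\zeta_0=1$ near $0$ and $\zeta=1$ on $\supp\zeta_0$. Put
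\[
a(x):=|x|^2+\sum_j\zeta_0(x-x_j)\,r_j^{-2}J\Big(\frac{x-x_j}{r_j}\Big)^2 .
\]
Rescale finite-dimensional trial spaces in $C_0^\infty(\Rd)$ by the factor $r_j$. The contribution of $q$ to their Rayleigh quotients vanishes as $r_j\to0$. So we can choose $r_j$ such that $t_k^{\rm D}(Q_j)\le\tau_k+1/j$ for all $k\le j$.

Fix $k$ and $\eps>0$, and write $\zeta_j:=\zeta(\cdot-x_j)$. For $u$ in a subspace of $W^{1,2}(Q_j)$ of codimension at most $k-1$,
\begin{align*}
\int_{Q_j}m|u|^2&\le\frac1{\tau_k}\int_{Q_j}|\nabla(\zeta_ju)|^2+\int_{Q_j}(1+|x|^2)|u|^2\\
&\le\frac{1+\eps}{\tau_k}\int_{Q_j}\big(|\nabla u|^2+q|u|^2\big).
\end{align*}
The last step holds for large $j$, because $q/(1+|x|^2)\to\infty$. Hence $t_k^{\rm N}(Q_j)$ and $t_k^{\rm D}(Q_j)$ both tend to $\tau_k$. As $\tau_k\to\infty$, we get $\delta(Q_j)\to0$, and Lemma~\ref{lem:cells}~i) gives $\se(L)=\{\Lambda_l:l\in\N_0\}$.

ii) Let $Q_0=(-1,1)^d$, and let $\mu$ be $r^{-1}$ times the surface measure on $\{|x|=r\}$, $r<1$. The capacitary potential of $B_r$ in $B_1$ gives
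\[
t_1^{\rm D}(\mu)\le\frac{d-2}{1-r^{d-2}} .
\]
To bound $t_2^{\rm N}(\mu)$, take $u$ with $\int u\,\dd\mu=0$, drop the energy outside $B_1$, and expand in spherical harmonics. Degree $0$ does not contribute to $\int|u|^2\dd\mu$, and among the other degrees the quotient is smallest for degree $1$. There the minimizing radial profile is a multiple of $|x|$ for $|x|<r$ and of $(d-1)|x|+|x|^{1-d}$ for $r<|x|<1$. This yields
\[
t_2^{\rm N}(\mu)\ge\frac d{1+(d-1)r^d}.
\]
So $t_2^{\rm N}(\mu)>c\,t_1^{\rm D}(\mu)$ for small $r$. Apply Lemma~\ref{lem:model} with $\mu_n=\mu$ and a small constant $\eta_n$, and then Lemma~\ref{lem:cells}~ii) and Theorem~\ref{thm:ess}.
\end{proof}

\begin{remark}\label{rem:open}
We do not know whether Theorem~\ref{thm:gap} remains true without Assumption~\ref{asm:B}, which enters only through Lemma~\ref{lem:dos}~i). In the special case $\Omega=\Rd$, $q=0$, our results place the best constant in $[d/(d-2),(d+2)/(d-2)]$ but do not determine it. Finally, for $d\ge3$ we have not characterized the closed sets that occur as $\se(G)$.
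\end{remark}

\end{document}
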